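\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\RP}{{\mathbf{RP}}}

\begin{document}

\title{A short proof of the Farber--Tabachnikov estimates for
periodic trajectories of multi-dimensional billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farber and Tabachnikov proved that, for odd $n\ge3$, a smooth strictly convex
billiard in $\R^{m+1}$, $m\ge3$, has at least $[\log_2(n-1)]+m$ trajectories of
period $n$, and at least $(n-1)m$ in the generic case. We give a short
self-contained proof, valid for $m=2$ as well. The necessary cohomology comes
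from a Mayer--Vietoris sequence and the Gysin sequence of a double cover. The
lack of compactness is dealt with by penalizing short sides of polygons.
\end{abstract}

\section{Introduction}

A billiard ball in a convex body travels along straight segments and bounces
off the boundary by the law of mirror reflection. Let this boundary be a smooth
closed hypersurface $X\subset\R^{m+1}$. We assume that $X$ is strictly convex,
meaning only that it contains no straight segments. How few closed trajectories
with a given number $n$ of reflections can such a billiard have?

For $m=1$, Birkhoff \cite{Bi} found two trajectories for each rotation number
$r\le n/2$ coprime to $n$. In every dimension the question is a variational
one. Inscribed $n$-gons form the {\it cyclic configuration space}
$$G(X,n)=\{(x_i)_{i\in\Z_n}:\ x_i\in X,\ x_i\ne x_{i+1}\},$$
and the $n$-periodic trajectories, multiple ones included, are the critical
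points of the perimeter
$$L=\sum_i l_i,\qquad l_i=|x_{i+1}-x_i|.$$
The perimeter is invariant under the dihedral group $D_n$, generated by the
shift $(Cx)_i=x_{i+1}$ and the reflection $(Tx)_i=x_{-i}$. As in
\cite[Definition 4.3]{FT1}, we call $X$ {\it generic} if $L$ is a Morse function
on $G(X,n)$. Our purpose is to give a simple proof of the following theorem,
where $[\,\cdot\,]$ is the integer part.

\begin{theorem}\label{main}
Let $X\subset\R^{m+1}$, $m\ge2$, be a smooth closed strictly convex
hypersurface, and let $n\ge3$ be odd. Denote by $N$ the number of $D_n$-orbits
of $n$-periodic billiard trajectories in $X$. Then

(A) $N\ge[\log_2(n-1)]+m$;

(B) if $X$ is generic, $N\ge(n-1)m$.
\end{theorem}

For $m\ge3$ this is the main theorem of Farber and Tabachnikov \cite{FT1}, who
developed an approach of Babenko \cite{Ba}. They proved (B) for $m=2$ in
\cite{FT2}. Linear estimates without genericity were found for prime $n$ by
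Farber \cite{F2} and Karasev \cite{Ka}, and for Finsler billiards in
\cite{BHTZ}.

The proof in \cite{FT1} has three long parts, and the later papers build on
them. The first computes the cohomology of $G(S^m,n)$ from a Leray spectral
sequence; here it is replaced by an induction with two open sets (Proposition
\ref{based}). The second consists of curvature estimates near the degenerate
polygons; it is replaced by one limiting argument (Proposition \ref{penalty}).
The third finds the equivariant cohomology by Morse--Bott theory of the round
billiard; it is replaced by a count of Jordan blocks (Lemma \ref{gysin}) and two
explicit maps (Lemmas \ref{fiber} and \ref{shift}). Only textbook topology and
critical point theory are quoted in our proofs.

The cohomological answers below are essentially known, and our contribution is
their derivation. The closest earlier work is \cite{FT2}, from which we take the
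plan of dividing by $T$ alone and fixing one vertex. Proposition \ref{based}
and the Betti numbers in Lemma \ref{gysin} are due to Farber \cite{F1,F2}, who
obtained them by spectral sequences and Morse--Bott theory. Other borrowed ideas
are credited where they occur.

The Riemannian version of the theorem, \cite[Theorem 2]{FT1}, follows in the
same way. We state it with the convexity assumption spelled out.

\begin{theorem}\label{riem}
Let $X$ bound a compact domain in a Riemannian manifold of dimension
$m+1\ge3$. Suppose that any two distinct points of $X$ are joined in the domain
by a unique geodesic chord; that this chord meets $X$ only at its ends, and
transversally; and that it depends smoothly on its ends, its length tending to
zero as they merge. Then (A) and (B) hold for every odd $n\ge3$.
\end{theorem}

Section 2 treats polygons on the sphere with one fixed vertex. Section 3 reduces
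the estimates to topology. Section 4 takes the dihedral symmetry into account
and ends with the proofs of Theorems \ref{main} and \ref{riem}. Throughout,
$m\ge2$, $n=2k+1\ge3$, and cohomology has coefficients in $\Z_2$.

\section{Based configuration space of the sphere}

Write $S^m=\R^m\cup\{\infty\}$. The polygons in $G(S^m,j+1)$ with $x_0=\infty$
form the space
$$B_j=\{(x_1,\dots,x_j):\ x_1\ne\infty,\ \ x_j\ne\infty,\ \
x_i\ne x_{i+1}\ \text{for}\ 1\le i<j\}.$$
Let $E_j\subset B_j$ be the subset where all of $x_1,\dots,x_j$ are finite. The
point $x_1$ and the differences $x_{i+1}-x_i$ identify $E_j$ with
$\R^m\times(\R^m-0)^{j-1}$. Therefore
$$H^*(E_j)=\Z_2[s_1,\dots,s_{j-1}]/(s_1^2,\dots,s_{j-1}^2),\qquad
\deg s_i=m-1.$$
Denote by $\Sigma_r$ the $r$-th elementary symmetric polynomial.

\begin{proposition}\label{based}
The space $H^*(B_j)$ has a basis $\sigma_0,\dots,\sigma_{j-1}$ with
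$\deg\sigma_r=r(m-1)$. The restriction of $\sigma_r$ to $E_j$ is
$\Sigma_r(s_1,\dots,s_{j-1})$.
\end{proposition}

{\bf Proof.} We use induction on $j$, starting from $B_1=\R^m$. Let $P$ be the
space of sequences $(x_1,\dots,x_{j+1})$ in $S^m$ with $x_1\ne\infty$ and
$x_i\ne x_{i+1}$ for $1\le i\le j$. Forgetting the points one by one, from the
last, presents $P$ as a tower of bundles with fiber $S^m$ minus a point. Thus
$P$ is contractible. Since $x_j\ne x_{j+1}$, it is covered by the open sets
$$U=\{x_{j+1}\ne\infty\}=B_{j+1},\qquad V=\{x_j\ne\infty\}.$$
Using $x_{j+1}-x_j$ as the last coordinate on $V$, we get
$$V=B_j\times(S^m-0)\simeq B_j,\qquad U\cap V=B_j\times(\R^m-0).$$
The Mayer--Vietoris sequence shows that $B_{j+1}$ is connected and gives, for
$q>0$, an isomorphism
$$H^q(B_{j+1})\oplus H^q(B_j)\ \longrightarrow\ H^q(U\cap V)=
H^q(B_j)\oplus H^{q-m+1}(B_j)\,s_j,$$
which is the identity on $H^q(B_j)$. Hence taking the coefficient of $s_j$ is an
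isomorphism $H^q(B_{j+1})\to H^{q-m+1}(B_j)$. This proves the first statement
for $j+1$.

It also shows that, for $1\le r\le j$, the class $\sigma_r\in H^*(B_{j+1})$
restricts on $E_{j+1}=E_j\times(\R^m-0)$ to
\begin{equation}\label{rec}
c\,\Sigma_r(s_1,\dots,s_{j-1})+\Sigma_{r-1}(s_1,\dots,s_{j-1})\,s_j
\end{equation}
for some $c\in\Z_2$. Reversing the order of the points fixes $\sigma_r$, the
only nonzero class of its degree, and exchanges $s_i$ with $s_{j+1-i}$. Since
(\ref{rec}) contains the monomial $s_{j-r+1}\cdots s_j$, it must contain
$s_1\cdots s_r$. If $r<j$ this forces $c=1$, and if $r=j$ the first term of
(\ref{rec}) is zero. In both cases (\ref{rec}) equals
$\Sigma_r(s_1,\dots,s_j)$. \proofend

\begin{corollary}\label{product}
If $2^{d+1}-2<j$, then
$\sigma_2\sigma_4\sigma_8\cdots\sigma_{2^d}=\sigma_{2^{d+1}-2}$ in $H^*(B_j)$.
\end{corollary}

{\bf Proof.} Restriction to $E_j$ is injective and $s_i^2=0$, so
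$\sigma_a\sigma_b=\binom{a+b}{a}\sigma_{a+b}$ for $a+b<j$. If $b$ is a power of
two and $a<b$, this coefficient is odd, because
$(1+t)^{a+b}=(1+t)^a(1+t^b)$ modulo $2$. Apply this with $a=b-2$ and
$b=4,8,\dots,2^d$. \proofend

\begin{remark}{\rm The Mayer--Vietoris sequence above is a form of the
deletion--contraction sequence of Eastwood and Huggett \cite{EH}.}
\end{remark}

\section{Morse theory of periodic trajectories}

The manifold $G=G(X,n)$ is not compact. The next proposition lets us work with a
proper function on it.

\begin{proposition}\label{penalty}
There is a smooth $D_n$-invariant function $F:G\to\R$, proper and bounded below,
which coincides with $-L$ near each critical point of $F$.
\end{proposition}

{\bf Proof.} Fix a smooth convex function $\psi:(0,\infty)\to[0,\infty)$ that
vanishes on $[1,\infty)$ and tends to $\infty$ at $0$. Put
$$F_\eps=-L+\sum_i\psi(l_i/\eps).$$
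Since $L$ is bounded, $F_\eps$ is proper and bounded below. It suffices to show
that, for small $\eps$, all sides of every critical polygon of $F_\eps$ are
longer than $\eps$.

We have $dF_\eps=-\sum w_i\,dl_i$, where $w_i=1-\psi'(l_i/\eps)/\eps$. These
weights are positive, and by convexity of $\psi$ the shortest side has the
largest weight. Take a critical polygon and number its vertices so that $l_0$ is
the least side length. Let $v_i=(x_{i+1}-x_i)/l_i$ and $p_i=(w_i/w_0)v_i$. As
$dl_i=\langle v_i,dx_{i+1}-dx_i\rangle$, we obtain
\begin{equation}\label{crit}
p_i-p_{i-1}\perp T_{x_i}X,\qquad |p_i|\le|p_0|=1.
\end{equation}

Suppose that such polygons with $l_0\le\eps$ exist for a sequence $\eps\to0$.
Pass to a subsequence along which $x_i\to\bar x_i$ and $p_i\to\bar p_i$ for all
$i$. Then $\bar x_0=\bar x_1$; call this point $y$. The vector $\bar p_0$ is a
unit tangent vector to $X$ at $y$.

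Assume that $\bar x_i=y$ and $\bar p_{i-1}=\bar p_0$, as is the case for $i=1$.
By (\ref{crit}), the vector $\bar p_i$ has tangential component $\bar p_0$ and
length at most $1$. Hence $\bar p_i=\bar p_0$, and so $v_i\to\bar p_0$. It
follows that $\bar x_{i+1}$ lies on a line tangent to $X$ at $y$, and strict
convexity gives $\bar x_{i+1}=y$. By induction, $v_i\to\bar p_0$ for all $i$.
For small $\eps$ we then have $\langle x_{i+1}-x_i,\bar p_0\rangle>0$ for all
$i$. This is impossible, since the sides of a closed polygon add up to zero.
\proofend

\begin{remark}{\rm That one short side forces all sides to be short is also the
idea behind \cite[Proposition 4.1]{FT1}. Penalization is a standard device; it
was applied to billiards, in a loop space setting, in \cite{BG}.}
\end{remark}

Since $n$ is odd, every reflection in $D_n$ exchanges two consecutive vertices,
and so has no fixed points in $G$. Thus $G/T$ is a manifold, and all stabilizers
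in $D_n$ have odd order. We shall use the {\it transfer theorem}
\cite[Chapter III]{Br}: if a group $\Gamma$ of odd order acts smoothly on a
manifold $Y$, then pull-back identifies $H^*(Y/\Gamma)$ with the invariant part
of $H^*(Y)$, and likewise for cohomology relative to the boundary.

The {\it cup-length} of a space is the largest number of cohomology classes of
positive degree whose product is nonzero.

\begin{proposition}\label{morse}
The number $N$ exceeds the cup-length of $G/T$. If $X$ is generic, then
$N\ge\dim H^*(G/D_n)$.
\end{proposition}

{\bf Proof.} We may assume that $N$ is finite. The critical points of the
function $F$ of Proposition \ref{penalty} are billiard trajectories, so they form
at most $N$ orbits.

The Lusternik--Schnirelman theorem \cite[Chapter 1]{CLOT} says that if a smooth
function on a manifold is proper, is bounded below and has finitely many critical
points, then the number of its critical {\it values} exceeds the cup-length.
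(The sublevel set just above a critical value deforms into the union of the one
just below and some disjoint balls, so the cup-length grows by at most one.)
Apply this to $F$ on $G/T$. Since $F$ is $D_n$-invariant, it has at most $N$
critical values, and the first statement follows.

If $X$ is generic, $F$ is an invariant Morse function on $G$. By equivariant
Morse theory \cite{Wa}, crossing a critical level attaches to the sublevel set,
up to equivariant homotopy, one copy of $D_n\times_\Gamma\Delta$ along
$D_n\times_\Gamma\partial\Delta$ for each critical orbit on that level. Here
$\Gamma$ is the stabilizer of a point of the orbit, and $\Delta$ is the unit disk
in the negative space of the Hessian. In the quotient by $D_n$ we therefore
attach $\Delta/\Gamma$ along $\partial\Delta/\Gamma$. As $\Gamma$ has odd order,
$$H^*(\Delta/\Gamma,\partial\Delta/\Gamma)=
H^*(\Delta,\partial\Delta)^\Gamma=\Z_2 .$$
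So each critical orbit raises the sum of Betti numbers of the quotient by at most
one. \proofend

\section{Equivariant cohomology of the cyclic configuration space}

A homeomorphism of $X$ with the unit sphere $S^m\subset\R^{m+1}$ identifies
$G(X,n)$ with $G(S^m,n)$ equivariantly. From now on $G=G(S^m,n)$ and $M=G/T$.
The following is the part of \cite[Theorem 7]{FT1} that the estimates require.

\begin{theorem}\label{coh}
One has $\dim H^*(G/D_n)=\dim H^*(M)=(n-1)m$, and the cup-length of $M$ is at
least $[\log_2(n-1)]+m-1$.
\end{theorem}

The reflection $T$ does not move $x_0$, so this vertex defines a map
$f:M\to S^m$. It commutes with the action of $O(m+1)$ and is therefore a fiber
bundle. Fix $A\in S^m$. Stereographic projection from $A$ identifies the fiber
over $A$ with $B'=B/T$, where $B=B_{2k}$ and $T$ reverses the order of the
points. We compute the cohomology of $B'$, then of $M$, and finally of $G/D_n$.

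Let $e\in H^1(B')$ be the characteristic class of the double cover
$\pi:B\to B'$.

\begin{lemma}\label{gysin}
There are classes $\tau_p\in H^{2p(m-1)}(B')$, $0\le p<k$, such that
$\pi^*\tau_p=\sigma_{2p}$ and the products $e^i\tau_p$, $0\le i<m$, form a basis
of $H^*(B')$.
\end{lemma}

{\bf Proof.} The Gysin sequence of $\pi$ breaks into exact sequences
\begin{equation}\label{gys}
0\to H^q(B')/eH^{q-1}(B')\stackrel{\pi^*}{\longrightarrow}H^q(B)\to
\{a\in H^q(B'):ea=0\}\to0 .
\end{equation}
By induction on $q$, each $H^q(B')$ is finite-dimensional, and it vanishes for
$q>\dim B'$. So multiplication by $e$ is a nilpotent operator of degree one on a
finite-dimensional graded space. Choose a homogeneous Jordan basis. It consists
of chains $a,ea,\dots,e^ra$ with $e^{r+1}a=0$.

By (\ref{gys}), $\dim H^q(B)$ is the number of chains starting in degree $q$
plus the number of chains ending in degree $q$. Proposition \ref{based} now shows
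that the first and last degrees of all the chains are
\begin{equation}\label{list}
0,\ \ m-1,\ \ 2(m-1),\ \dots,\ (2k-1)(m-1),
\end{equation}
each occurring exactly once. In particular there are $k$ chains, and each has at
least $m$ terms.

We claim that $e^m=0$. Define $g:S^{m-1}\to E_{2k}\subset B$ by
$x_i=(i-k-\frac12)v$ for $v\in S^{m-1}$. Then $g(-v)=Tg(v)$, so $\pi g$ factors
through the double cover $S^{m-1}\to\RP^{m-1}$ and induces zero on $H^{m-1}$. On
the other hand $g^*\sigma_1=g^*(s_1+\dots+s_{2k-1})$ is an odd multiple of the
generator. Thus $\sigma_1$ is not in the image of $\pi^*$, and by (\ref{gys}) no
chain starts in degree $m-1$. Some chain therefore ends there. It must start in
degree $0$, so it is $1,e,\dots,e^{m-1}$, and $e^m=0$.

Consequently every chain has exactly $m$ terms and joins two neighbors in the
list (\ref{list}). The chains must then start in the degrees $2p(m-1)$,
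$0\le p<k$. Let $\tau_p$ be their first terms. By (\ref{gys}),
$\pi^*\tau_p\ne0$, that is, $\pi^*\tau_p=\sigma_{2p}$. \proofend

\begin{lemma}\label{fiber}
The restriction $H^*(M)\to H^*(B')$ is surjective.
\end{lemma}

{\bf Proof.} For a line $\ell\in\RP^m$ let $R_\ell$ be the reflection of
$\R^{m+1}$ in $\ell^\perp$. The map $\ell\mapsto R_\ell A$ sends the lines
orthogonal to $A$ to the point $A$, and maps the set $W$ of all other lines
homeomorphically onto $S^m-A$. The line $\ell_0$ through $A$ goes to $-A$.
Consider
$$\phi:\RP^m\times B'\to M,\qquad \phi(\ell,x)=R_\ell x ,$$
and let $Z=f^{-1}(-A)$. Then $\phi^{-1}(Z)=\ell_0\times B'$, and $\phi$ maps
$W\times B'$ homeomorphically onto the neighborhood $M-B'$ of $Z$. By excision,
the left arrow in the commutative diagram
$$\begin{array}{ccc}
H^*(M,M-Z)&\longrightarrow&H^*(M)\\[1mm]
\downarrow\phi^*&&\downarrow\phi^*\\[1mm]
H^*\big((\RP^m,\RP^m-\ell_0)\times B'\big)&\longrightarrow&H^*(\RP^m\times B')
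\end{array}$$
is an isomorphism. The bottom arrow is injective by the K\"unneth formula,
because $H^*(\RP^m,\RP^m-\ell_0)=\Z_2$ maps isomorphically onto $H^m(\RP^m)$.
Hence the top arrow is injective, and the exact sequence of the pair shows that
$H^*(M)\to H^*(M-Z)$ is surjective. Finally, $M-Z$ is a bundle over the
contractible space $S^m-\{-A\}$, so $H^*(M-Z)=H^*(B')$. \proofend

\begin{lemma}\label{shift}
The projection $M\to G/D_n$ induces an isomorphism in cohomology.
\end{lemma}

{\bf Proof.} We first show that the shift $C:G\to G$ is homotopic to the
identity. Since $x_i\ne x_{i+1}$, the spherical distance $\rho_i$ from $x_i$ to
$-x_{i+1}$ is less than $\pi$. Let $y_i(t)$, $0\le t\le1$, run from $x_i$ to
$-x_{i+1}$ along the shortest arc with constant speed. The triangle inequality
through the point $-x_{i+1}$ gives
$${\rm dist}\big(y_i(t),-y_{i+1}(t)\big)\le(1-t)\rho_i+t\rho_{i+1}<\pi .$$
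Thus $y_i(t)\ne y_{i+1}(t)$, and we have a homotopy in $G$ from the identity to
$-C$. As $n$ is odd, $C=(-C)^{n+1}$ is homotopic to the identity too.

By the transfer theorem, $G\to G/\Z_n$ is a cohomology isomorphism. This map
commutes with $T$, which acts freely on both spaces, and the map of quotients is
$M\to G/D_n$. Let $K^*$ be the relative cohomology of the latter map, that is, of
its mapping cylinder modulo $M$. The double cover of this pair has zero
cohomology, so the Gysin sequence gives $K^{q-1}\cong K^q$ for every $q$. Since
$K^{-1}=0$, all $K^q$ vanish. \proofend

\begin{remark}{\rm The map $\ell\mapsto R_\ell$ in Lemma \ref{fiber} is the
classical source of the cell decomposition of the orthogonal group
\cite[Section 3.D]{Ha}. The homotopy in Lemma \ref{shift} imitates the rotation
of a closed loop along itself.}
\end{remark}

{\bf Proof of Theorem \ref{coh}.} Let $u\in H^m(M)$ be the pull-back under $f$
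of the generator of $H^m(S^m)$. By Lemma \ref{fiber}, the Leray--Hirsch theorem
\cite[Theorem 4D.1]{Ha} applies: if homogeneous classes $a_\nu\in H^*(M)$
restrict to a basis of $H^*(B')$, then the classes $a_\nu$ and $ua_\nu$ form a
basis of $H^*(M)$. Lemmas \ref{gysin} and \ref{shift} give
$$\dim H^*(G/D_n)=\dim H^*(M)=2km=(n-1)m .$$
We also see that $ua\ne0$ for every homogeneous class $a$ whose restriction to
$B'$ is nonzero.

Put $d=[\log_2k]=[\log_2(n-1)]-1$, and let
$\tau=\tau_1\tau_2\tau_4\cdots\tau_{2^{d-1}}$. This product has $d$ factors, and
equals $1$ if $d=0$. Since $2^{d+1}-2<2k$, Corollary \ref{product} gives
$\pi^*\tau=\sigma_{2^{d+1}-2}\ne0$. By Lemma \ref{gysin}, the only nonzero class
of this degree in $H^*(B')$ is $\tau_{2^d-1}$. Hence $\tau=\tau_{2^d-1}$ and
$e^{m-1}\tau\ne0$. Extend each of the $m-1+d$ factors of $e^{m-1}\tau$ to $M$ by
Lemma \ref{fiber}, and multiply by $u$. The result is a nonzero product of
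$m+d=[\log_2(n-1)]+m-1$ classes of positive degree. \proofend

{\bf Proof of Theorem \ref{main}.} Both (A) and (B) follow from Proposition
\ref{morse} and Theorem \ref{coh}. \proofend

{\bf Proof of Theorem \ref{riem}.} Now $l_i$ is the length of a chord. The
geometry of $X$ was used in two places only: $X$ must be homeomorphic to $S^m$,
and Proposition \ref{penalty} must hold.

Fix $A\in X$ and assign to $y\in X-A$ the direction at $A$ of the chord $Ay$.
This is a continuous injection into the open hemisphere of inward directions. It
is proper, because the direction approaches $T_AX$ as $y\to A$. By invariance of
domain it is a homeomorphism. So $X$ is the one-point compactification of
$\R^m$.

In the proof of Proposition \ref{penalty}, replace $p_i$ by the initial and
terminal tangent vectors $p_i^-$ and $p_i^+$ of the $i$-th chord, both of length
$w_i/w_0$. By the first variation formula, (\ref{crit}) holds with
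$p_i^--p_{i-1}^+$ in place of $p_i-p_{i-1}$. A side whose initial direction
becomes tangent to $X$ must shrink to a point, since chords are transversal to
$X$. For a shrinking side, the two tangent directions and the direction of
$x_{i+1}-x_i$ in a chart have the same limit. The induction therefore goes
through and gives the same contradiction in a chart at $y$. \proofend

\end{document}
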